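# Exact Search in Path-Connected Sets: Planar Choice is Weaker than Weak Kőnig's Lemma

Claude

*Autonomous unpublished manuscript*

## Abstract

Finding an exact point in a closed subset of a cube is as hard as weak Kőnig's lemma (WKL). It remains so for connected sets from dimension two upwards, and for path-connected sets from dimension three upwards. Brattka, Le Roux, Miller and Pauly asked whether the remaining case, path-connected choice in the plane ($\mathsf{PWCC}_2$), is also Weihrauch equivalent to WKL.

We show that it is not. In fact, $N$ parallel instances of the intermediate value theorem reduce to $k$ parallel instances of $\mathsf{PWCC}_2$ if and only if $N\le 2k$, even when the reduction need only be continuous. The powers of $\mathsf{PWCC}_2$ therefore form a strictly increasing chain below WKL.

We then settle the same question for every finite rational polyhedron. Path-connected choice has the full strength of WKL exactly when the polyhedron contains three triangles glued along one edge.

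Our method applies uniform continuity on signed-digit encodings to the reduction itself. This turns a reduction into a family of sets separated by definite gaps, and the plane has too little room for such a family.

## 1 Introduction

An infinite space can sometimes be searched in finite time. A test on digit streams that has a modulus of uniform continuity reads only a bounded prefix, so one stream per prefix is enough to check them all. Berger [3] and Escardó [8] developed this into a theory of searchable sets, closed under countable products, and Simpson [15] applied it to signed-digit encodings of real numbers. Waugh Ambridge [1] made the moduli explicit and obtained verified algorithms that find approximate global minimisers to any requested precision.

Exact minimisers are not computable, and constructively their existence is equivalent to WKL (see [10] for a recent account). The minimisers of a function form a closed set whose complement can be enumerated. Finding one is therefore an instance of *closed choice*, and Weihrauch reducibility measures how much a promise about the shape of the set can help.

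Much is known about such promises. For intervals, choice is equivalent to the intermediate value theorem, $\mathsf{IVT}$ [5]. For convex sets, Le Roux and Pauly [12] found a strict hierarchy by dimension. Brattka, Le Roux, Miller and Pauly [7] proved that choice is equivalent to WKL for connected sets in dimension at least two, and for path-connected sets in dimension at least three. They left open the case of path-connected sets in the plane. The problem is repeated in the survey [6], and we know of no earlier answer.

Two facts explain the difficulty. First, planarity alone is no obstacle, since connected planar sets have full strength. Second, the Turing degrees of the points are no obstacle either. For a non-empty closed $P\subseteq[-1,1]$, the grid $(P\times[-1,1])\cup([-1,1]\times P)$ is path-connected, and each of its points has a coordinate in $P$ [7]. Even contractible planar sets with enumerable complement can lack computable points [11]. A separation must therefore use the uniformity of a reduction.

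We obtain this uniformity from compactness. A reduction decodes its answer from the signed digits of a point, and each answer digit has a single modulus over the whole product of inputs and encodings. Nearby points have encodings with a common prefix. Hence similar inputs that demand different answers must be sent to sets lying a definite distance apart.

### 1.1 Outline and key contributions

In Section 2 we recall the choice problems. In Section 3 we examine a hypothetical reduction and extract its gaps (Lemma 3.3).

In Section 4 we introduce *graded spaces*, and show that the height of a grading bounds the number of instances of $\mathsf{IVT}$ that a space can encode. In Section 5 we show that three triangles with a common edge can encode WKL. Section 6 combines the two. The key contributions are:

- the answer to the question of [7], in the sharp form that $\mathsf{IVT}^N\le_W\mathsf{PWCC}_2^k$ if and only if $N\le 2k$ (Corollary 6.4);
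- the exact bound for every finite product of polyhedra (Theorem 6.2);
- the characterisation of the polyhedra on which path-connected choice is equivalent to WKL (Corollary 6.3).

### 1.2 Reading the proofs of this paper

We reason classically, and the proofs have not been machine-checked. Statements marked *recalled* are quoted from the literature. All others are proved here.

## 2 Choice Problems

### 2.1 Reductions

A *problem* assigns a non-empty set of solutions to each of its instances. Instances and solutions are presented by *names*, which are streams of natural numbers.

**Definition 2.1.** We write $f\le_W g$ if there are computable maps $\Phi$ and $\Psi$ such that, for every name $p$ of an instance of $f$:

1. $\Phi(p)$ names an instance of $g$;
2. for every name $\xi$ of a solution to that instance, $\Psi(p,\xi)$ names a solution to the instance named by $p$.

We write $f\le_c g$ if there are such maps that are merely continuous.

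Every computable reduction is continuous. The product $f\times g$ solves one instance of each problem in parallel, and $f^k$ is the $k$-fold product. The problem $f^*$ takes a number $k$ together with an instance of $f^k$.

### 2.2 Signed-digit encodings

Let $\mathbb I=[-1,1]$ and $\mathbf 3=\{-1,0,1\}$. A stream $\alpha\in\mathbf 3^{\mathbb N}$ encodes $[\![\alpha]\!]=\sum_i\alpha_i2^{-i-1}$. Points of $\mathbb I^d$ are named by $d$-tuples of such streams, which is computably equivalent to the usual Cauchy representation.

We give $\mathbb I^d$ the maximum metric. We write $\alpha\sim^\delta\beta$ when two tuples agree on the first $\delta$ digits of every coordinate.

**Lemma 2.2.** Points of $\mathbb I^d$ at distance at most $2^{-\delta}$ have names $\alpha,\beta$ with $\alpha\sim^\delta\beta$.

*Proof.* We work in one coordinate. The streams extending a word of length $\delta$ encode exactly an interval $[c-2^{-\delta},c+2^{-\delta}]$. Every multiple $c$ of $2^{-\delta}$ with $|c|\le1-2^{-\delta}$ arises in this way. Each subinterval of $\mathbb I$ of length at most $2^{-\delta}$ lies in one of these intervals. ∎

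### 2.3 Choice on closed sets

A closed set $A\subseteq\mathbb I^d$ is named by an enumeration of rational open boxes, possibly empty, whose union meets $\mathbb I^d$ in the complement of $A$.

**Definition 2.3.** The problem $\mathsf C_d$ asks for a point of a given non-empty closed $A\subseteq\mathbb I^d$. For compact $X\subseteq\mathbb I^d$, the problem $\mathsf{PWCC}_X$ is its restriction to path-connected $A\subseteq X$. We write $\mathsf{PWCC}_d$ when $X=\mathbb I^d$.

The instances of $\mathsf{PWCC}_1$ are intervals. Following [5], we identify this problem with $\mathsf{IVT}$.

### 2.4 Two problems on digit streams

For $p\in\mathbf 3^{\mathbb N}$, let $w(p)$ be the finite or infinite word obtained by deleting the zeros of $p$. A zero thus acts as a pause.

**Definition 2.4.** An instance of $\mathsf{EXT}$ is any $p\in\mathbf 3^{\mathbb N}$. A solution is a stream in $\{\pm1\}^{\mathbb N}$ that extends $w(p)$.

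An instance of $\mathsf{SEP}$ is any sequence $(p_n)_n$ in $\mathbf 3^{\mathbb N}$. A solution is a stream $s\in\{\pm1\}^{\mathbb N}$ such that $s_n$ is the first letter of $w(p_n)$ whenever that word is non-empty.

The problem $\mathsf{SEP}$ is countably many parallel instances of the lesser limited principle of omniscience.

**Theorem 2.5** (recalled [4, 6, 9]). For every $d\ge1$ we have $\mathsf C_d\equiv_W\mathsf C_d^*\equiv_W\mathsf{SEP}\equiv_W\mathsf{WKL}$.

**Lemma 2.6.** $\mathsf{EXT}\le_W\mathsf{IVT}$.

*Proof.* Assign $I(\langle\rangle)=\mathbb I$ to the empty word, and put $I(bv)=(2b+I(v))/3$ for $b=\pm1$. From $p$ we can name the non-empty interval $\bigcap_v I(v)$, where $v$ ranges over the finite prefixes of $w(p)$.

Given a point $x$, search for $b=\pm1$ with $bx>-1/3$. Output $b$, and repeat with $\max(-1,\min(1,3x-2b))$ in place of $x$. If $x\in I(b'v)$ then $b'x\ge1/3$, so $b=b'$ and the new point lies in $I(v)$. By induction, the output extends $w(p)$. ∎

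## 3 Moduli of a Reduction

We now apply uniform continuity to the decoder $\Psi$ of a reduction. In [1] a modulus is supplied as data. Here compactness supplies it.

### 3.1 Moduli on products of streams

**Lemma 3.1.** Let $W$ be a closed subset of a finite or countable power of $\mathbf 3^{\mathbb N}$. Every continuous $h\colon W\to\mathbb N$ depends only on a fixed finite set of digits. In particular, $h$ is bounded.

*Proof.* Each point of $W$ lies in a cylinder on whose intersection with $W$ the map $h$ is constant. Finitely many of these cylinders cover $W$. Take the digits that they mention. ∎

### 3.2 Separated families

Fix compact sets $X_i\subseteq\mathbb I^{d_i}$ for $1\le i\le k$. Let $d=\sum_id_i$ and $\Omega=(\mathbf 3^{\mathbb N})^N$.

**Definition 3.2.** A *separated family of arity $N$* assigns to each $p=(p_1,\dots,p_N)\in\Omega$ non-empty compact path-connected sets $A_i(p)\subseteq X_i$. Writing $A(p)=\prod_iA_i(p)$, we require:

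1. each graph $\{(p,x):x\in A_i(p)\}$ is closed;
2. for every $n$ there is $\delta$ such that $\operatorname{dist}(A(p),A(q))\ge2^{-\delta}$ whenever $p\sim^\delta q$ and, for some $l$, the $n$-th letters of $w(p_l)$ and $w(q_l)$ both exist and differ.

**Lemma 3.3** (Gap lemma). If $\mathsf{EXT}^N\le_c\prod_i\mathsf{PWCC}_{X_i}$, then there is a separated family of arity $N$.

*Proof.* Let $\Phi,\Psi$ be the reduction, and let the $A_i(p)$ be the sets named by $\Phi(p)$. If $x\notin A_i(p)$, then $\Phi(p)$ lists an open box containing $x$. By continuity, so does $\Phi(q)$ for all $q$ near $p$. This proves (1).

It follows that
$$W=\{(p,\xi)\in\Omega\times(\mathbf 3^{\mathbb N})^d:[\![\xi]\!]\in A(p)\}$$
is closed. The decoder is continuous on $W$. By Lemma 3.1, there is $\delta$ such that the $n$-th digits of its $N$ outputs depend only on the first $\delta$ digits of the coordinates of $(p,\xi)$.

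Let $p$ and $q$ be as in (2), and suppose that $x\in A(p)$ and $y\in A(q)$ are within $2^{-\delta}$. By Lemma 2.2 they have names $\xi\sim^\delta\eta$. Then $\Psi(p,\xi)$ and $\Psi(q,\eta)$ have the same $n$-th digit in output $l$. One of the two outputs is therefore incorrect, a contradiction. ∎

## 4 Graded Spaces

The gap lemma replaces a computational question by a topological one. In this section we bound the arity of a separated family.

### 4.1 Background and motivation

A *continuum* is a non-empty compact connected metric space. It is *non-degenerate* if it has more than one point. A *simple triod* is a union of three arcs that share one endpoint, its *centre*, and are otherwise disjoint.

**Lemma 4.1** (recalled; see [14] for (1)–(3)).

1. The continua in a compact metric space $X$ form a compact space $\mathcal C(X)$ under the Hausdorff metric.
2. Distinct points of a path-connected metric space are joined by an arc.
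3. Every non-empty open subset of a non-degenerate continuum contains a non-degenerate continuum.
4. Let $x,y,x',y'$ be distinct points in this cyclic order on the boundary of a closed disc. Any continuum in the disc containing $x,x'$ meets any continuum in the disc containing $y,y'$.

For arcs, (4) is a standard consequence of the Jordan curve theorem. The general case follows because disjoint continua in the disc have disjoint path-connected neighbourhoods.

Moore [13] proved that the plane has no uncountable family of disjoint triods. This suggests three levels of planar set: points, curves without branching, and sets containing a triod. We will show that leaving one more instance of $\mathsf{EXT}$ undecided forces some factor up a level.

### 4.2 Patterns and rank

A family of sets is *linked* if any two of its members meet.

**Definition 4.2.** A *grading of height $h$* on a compact metric space $X$ is a countable collection of closed subsets of $\mathcal C(X)$, called *patterns*, each with a *weight* in $\{0,\dots,h\}$. The set $\mathcal C(X)$ must be a pattern of weight $0$.

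The *rank* of a non-empty compact $B\subseteq X$ is the largest weight of a pattern that has a member contained in $B$. We require the following condition.

> If $B$ is path-connected and the weight of a pattern $\mathcal P$ equals the rank of $B$, then the members of $\mathcal P$ contained in $B$ form a countable union of linked families.

### 4.3 Examples of graded spaces

We treat curves first.

**Lemma 4.3.** If $B$ is covered by countably many arcs and points, then some countable set meets every non-degenerate continuum in $B$.

*Proof.* Let $Q$ consist of a countable dense subset of each of the arcs, and let $K\subseteq B$ be a non-degenerate continuum. By the Baire category theorem, some member $J$ of the cover contains a non-empty open subset of $K$. By Lemma 4.1(3), $J$ is an arc and $K$ contains a subarc of $J$. This subarc meets $Q$. ∎

**Lemma 4.4.** A non-degenerate path-connected continuum $B$ that contains no simple triod is a countable union of arcs.

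*Proof.* Fix $a\in B$, and for each $x\ne a$ choose an arc $J_x$ from $a$ to $x$. Call $S\subseteq B\setminus\{a\}$ *large* if no countable family of these arcs covers it.

We claim that every large $S$ has a point $x$ for which
$$\{y\in S:x\notin J_y\text{ and }y\notin J_x\}$$
is large. Let $D$ be a countable dense subset of $S$. Suppose that $\{y\in S:x\notin J_y\}$ is not large for any $x\in D$. Then some $y\in S$ satisfies $D\subseteq J_y$. As $J_y$ is closed, $S\subseteq J_y$, which is impossible. So one of these sets is large, and removing $J_x$ leaves it large. This proves the claim.

Now suppose that $B\setminus\{a\}$ is large. Two applications of the claim give $x_1,x_2,x_3$ with $x_i\notin J_{x_j}$ for all $i\ne j$. Follow $J_{x_i}$ from $x_i$ to its first point $z$ on $J_{x_j}$. Then $z\ne x_i,x_j$. If also $z\ne a$, then $z$ is the centre of a simple triod. Hence $z=a$, and so $J_{x_i}\cap J_{x_j}=\{a\}$. But now the three arcs themselves form a simple triod. ∎

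Call $X$ *almost planar* if all but countably many of its points have a neighbourhood that embeds in $\mathbb R^2$. The next lemma is Moore's argument, arranged so that it survives Hausdorff limits.

**Lemma 4.5.** Let $X$ be a compact almost planar metric space. There are countably many closed linked subsets of $\mathcal C(X)$ such that every simple triod in $X$ contains a member of one of them.

*Proof.* For each exceptional point $v$, take the family of continua containing $v$.

Cover the other points by the interiors of countably many compact sets $U\subseteq X$, each with an embedding $e\colon U\to\mathbb R^2$. Consider any such $U$, any closed rational disc $D$, and any three disjoint closed arcs $I_1,I_2,I_3$ of $\partial D$ whose endpoints have rational angles. Take the family of continua $K\subseteq U$ such that $e(K)$ lies in $D$ and meets each $I_j$. There are countably many such families, and each is closed.

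Suppose that $K,K'$ are disjoint members of one of them. Choose $x_j\in e(K)\cap I_j$ and $y_j\in e(K')\cap I_j$. The $x_j$ cut $\partial D$ into three open gaps. The gap between $x_1$ and $x_2$ misses $I_3$, and similarly for the other two. So two of the $y_j$ lie in different gaps, and these alternate with two of the $x_j$. This contradicts Lemma 4.1(4). Hence the family is linked.

Finally, take a simple triod whose centre is not exceptional, and shorten its legs until it lies in some $U$. Choose $D$ so that the image of the centre is interior to $D$ and the images of the three tips are outside. Cut each leg where its image first reaches $\partial D$. The three cut points are distinct, so they lie in suitable arcs $I_1,I_2,I_3$. ∎

**Corollary 4.6.** A finite set has a grading of height $0$. A finite union of arcs and points has one of height $1$. A compact almost planar space has one of height $2$.

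*Proof.* We always take $\mathcal C(X)$ with weight $0$. In the last two cases, add the patterns $\{K:\operatorname{diam}K\ge1/r\}$, for integers $r\ge1$, with weight $1$. In the last case, also add the families of Lemma 4.5 with weight $2$.

Let $B$ be path-connected. If it has rank $0$, it is a point. If it has rank $2$, the relevant patterns are already linked.

If it has rank $1$, it is covered by countably many arcs and points. In the last case this follows from Lemmas 4.5 and 4.4. By Lemma 4.3, every member of a weight-$1$ pattern inside $B$ meets a fixed countable set $Q$. The members through any one point of $Q$ form a linked family. ∎

### 4.4 The dimension bound

**Theorem 4.7.** Suppose that each $X_i$ has a grading of height $h_i$. If $\mathsf{IVT}^N\le_c\prod_i\mathsf{PWCC}_{X_i}$, then $N\le\sum_ih_i$.

By Lemmas 2.6 and 3.3, we may fix a separated family of arity $N$. The proof makes the coordinates of $\Omega$ pause for ever, one at a time. Each pause will raise the total weight.

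For a pattern $\mathcal P$ of $X_i$, define
$$F_i(\mathcal P)=\{p\in\Omega:A_i(p)\text{ contains a member of }\mathcal P\}.$$

**Lemma 4.8.** If $p^m\to p$, and $K^m\subseteq A_i(p^m)$ are continua converging to $K$, then $K\subseteq A_i(p)$. Consequently $F_i(\mathcal P)$ is closed.

*Proof.* Every point of $K$ is a limit of points of the $K^m$, and the graph of $A_i$ is closed. For the second claim, choose members $K^m$ of $\mathcal P$ and pass to a convergent subsequence using Lemma 4.1(1). ∎

**Definition 4.9.** Given words $u_1,\dots,u_N$ of equal length over $\mathbf 3$, the associated *slab of level $j$* is
$$\{p\in\Omega:\ p_l\text{ extends }u_l\text{ for all }l,\text{ and }p_l=u_l000\ldots\text{ for }l\le j\}.$$
A slab *has weight at least $m$* if it lies in $\bigcap_iF_i(\mathcal P_i)$ for some patterns $\mathcal P_i$ whose weights sum to at least $m$.

Every slab is non-empty and compact. The smaller slabs of the same level form a base for its topology.

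**Lemma 4.10.** Let $j<N$. If some slab of level $j$ has weight at least $j$, then some slab of level $j+1$ has weight at least $j+1$.

*Proof.* Let $S$ be the given slab, with words $u_l$ and patterns $\mathcal P_i$. Let $S'\subseteq S$ be the slab of level $j+1$ with the same words.

The countably many closed sets $F_i(\mathcal P)\cap S'$ have nowhere dense boundaries in $S'$. By the Baire category theorem, we can choose $p\in S'$ outside all these boundaries. Let $\rho_i$ be the rank of $A_i(p)$.

If $\sum_i\rho_i\ge j+1$, choose patterns $\mathcal P_i'$ witnessing these ranks. Each $F_i(\mathcal P'_i)$ contains $p$, and so contains a neighbourhood of $p$ in $S'$. A sufficiently small slab of level $j+1$ around $p$ is then as required.

It remains to rule out $\sum_i\rho_i\le j$. Since $p\in S$, each $\rho_i$ is at least the weight of $\mathcal P_i$. So in this case $\rho_i$ *equals* the weight of $\mathcal P_i$ for every $i$.

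For $\sigma\in\{\pm1\}^{\mathbb N}$ and $m\in\mathbb N$, let $p^{\sigma,m}$ be $p$ with coordinate $j+1$ replaced by $u_{j+1}0^m\sigma$. Then $p^{\sigma,m}\in S$, so each $A_i(p^{\sigma,m})$ contains a member of $\mathcal P_i$. Also $p^{\sigma,m}\to p$ as $m\to\infty$.

For each $\sigma$, choose such members and pass to a subsequence along which they converge for all $i$. By Lemma 4.8, the limits satisfy
$$K_i^\sigma\in\mathcal P_i,\qquad K_i^\sigma\subseteq A_i(p).$$
Put $K^\sigma=\prod_iK_i^\sigma$.

*The sets $K^\sigma$ are pairwise disjoint.* Let $\sigma\ne\tau$. The words $w(u_{j+1})\sigma$ and $w(u_{j+1})\tau$ differ at some position $n$. Take $\delta$ for this $n$ from Definition 3.2(2). For all $m,m'\ge\delta$ we have $p^{\sigma,m}\sim^\delta p^{\tau,m'}$, and hence
$$\operatorname{dist}\big(A(p^{\sigma,m}),A(p^{\tau,m'})\big)\ge2^{-\delta}.$$
The same bound holds for $K^\sigma$ and $K^\tau$.

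*Two of the sets $K^\sigma$ meet.* By Definition 4.2, for each $i$ the sets $K_i^\sigma$ fall into countably many linked families. There are finitely many $i$ and uncountably many $\sigma$. So there are $\sigma\ne\tau$ such that $K_i^\sigma$ and $K_i^\tau$ belong to a common linked family for every $i$. Then $K^\sigma$ meets $K^\tau$, a contradiction. ∎

*Proof of Theorem 4.7.* The space $\Omega$ is a slab of level $0$ and weight at least $0$. By $N$ applications of Lemma 4.10, some slab has weight at least $N$. No total weight exceeds $\sum_ih_i$. ∎

## 5 Choice in the Three-Page Book

We now show that a small departure from planarity restores the full strength of WKL. The *book* is
$$\mathbb B=\{(x,y,z):|x|+|y|+|z|\le6,\text{ and }z=0\text{ or }(y=0\text{ and }z\ge0)\}.$$
It consists of three triangles whose common edge, the *spine*, lies on the $x$-axis. Distances in this section are $\ell^1$-distances.

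Each stream will have its own path in the two horizontal pages, and the third page will join streams that differ in one digit. Using a third page to avoid crossings goes back to Atneosen [2]. We order the streams by the reflected Gray code, familiar in exact real computation from Tsuiki [16].

### 5.1 Lanes and rungs

Throughout, $b=\pm1$ and $s\in\{\pm1\}^{\mathbb N}$. Define $c\colon\{\pm1\}^{\mathbb N}\to\mathbb I$ and maps $\varphi_b$ by
$$c(bs)=b\,\frac{2+c(s)}3,\qquad\varphi_b(x,y,z)=\Big(b\big(4-\tfrac x3\big),-\tfrac y3,\tfrac z3\Big).$$
The map $c$ is computable. It is injective, because the sign of $c(bs)$ gives $b$ and its absolute value gives $c(s)$.

Each $\varphi_b$ is a similarity of ratio $1/3$ that maps $\mathbb B$ into $\mathbb B\cap\{bx\ge2\}$. For a word $u$ of length $n$, put $\varphi_u=\varphi_{u_0}\circ\dots\circ\varphi_{u_{n-1}}$. Write $o(s)=(c(s),0,0)$.

**Definition 5.1.** The *link* of $bs$ is the arc
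$$\ell(bs)=\Big\{(x,y,0):y\ge0,\ \big|bx-\tfrac73\big|+y=\tfrac{5-c(s)}3\Big\},$$
which runs from $o(bs)$ to $\varphi_b(o(s))$.

The *lane* $L(s)$ is the union of the arcs $\varphi_u(\ell(t))$, over all factorisations $s=ut$ with $u$ finite, together with their limit point $e(s)$.

The arcs of a lane join end to end and shrink geometrically, so $L(s)$ is a path from $o(s)$ to $e(s)$. It lies in $\mathbb B\cap\{z=0\}$ and satisfies $L(bs)=\ell(bs)\cup\varphi_b(L(s))$.

**Definition 5.2.** For a finite word $u$ and a stream $s$, the *rung* $R(u,s)$ is the image under $\varphi_u$ of the arc
$$\Big\{(x,0,z):z\ge0,\ |x|+z=\tfrac{2+c(s)}3\Big\}.$$
Its endpoints are $\varphi_u(o(bs))\in L(ubs)$, for $b=\pm1$. We call the two streams $ubs$ the *ends* of the rung.

**Lemma 5.3.** Distinct lanes are disjoint, and distinct rungs are disjoint. A rung meets the lanes only at its endpoints.

*Proof.* For lanes, we use induction on the first position at which the streams differ. The lane $L(bs)$ lies in $\{bx>0\}$, which settles the base case.

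For the inductive step, by symmetry consider $L(1s)$ and $L(1s')$ with $s\ne s'$. Their first links are disjoint because $c$ is injective. The sets $\varphi_1(L(s))$ and $\varphi_1(L(s'))$ are disjoint by induction. Since $s$ and $s'$ can be exchanged, it remains to show that $\ell(1s)$ misses $\varphi_1(L(s'))$.

The points of $\ell(1s)$ have $y\ge0$, and their distance from $(7/3,0,0)$ lies in $[4/3,2]$. We have
$$\varphi_1(L(s'))\subseteq\varphi_1(\ell(s'))\cup\varphi_1\varphi_1(\mathbb B)\cup\varphi_1\varphi_{-1}(\mathbb B).$$
The last two sets lie within $2/3$ of $(8/3,0,0)$ and $(16/3,0,0)$ respectively. Their points are thus at distance at most $1$, or at least $7/3$, from $(7/3,0,0)$. So they miss $\ell(1s)$.

The arc $\varphi_1(\ell(s'))$ has $y<0$ except at its endpoints. One endpoint lies on $\ell(1s')$, and the other lies in one of the two sets just considered. So this arc misses $\ell(1s)$ too.

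The rungs with empty $u$ are disjoint because $c$ is injective, and they lie in $\{|x|\le1\}$. Those whose word begins with $b$ lie in $\{bx\ge2\}$. Induction on the words gives disjointness of all rungs. Finally, a rung has $z>0$ away from its endpoints. ∎

### 5.2 Verification

For $P\subseteq\{\pm1\}^{\mathbb N}$, let $Y(P)$ be the union of the lanes of members of $P$ and the rungs with both ends in $P$.

**Lemma 5.4.** The operation $Y$ preserves intersections of non-empty families, and $Y(\emptyset)=\emptyset$. For clopen $P$, given as a finite union of cylinders, $Y(P)$ is compact and we can compute a finite $\varepsilon$-net of it for every rational $\varepsilon>0$.

*Proof.* By Lemma 5.3, a point of $L(s)$ belongs to $Y(P)$ exactly when $s\in P$. A point of a rung other than its endpoints belongs to $Y(P)$ exactly when both ends are in $P$. This gives the first claim.

The lanes are parametrised by a computable map on $\{\pm1\}^{\mathbb N}\times[0,1]$ with an explicit modulus of uniform continuity. So are the rungs $R(u,s)$ for each fixed $u$. A rung with $|u|\ge m$ lies within $2\cdot3^{-m}$ of the lanes of its ends.

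Thus $Y(P)$ is compact. We obtain nets for it as the images of finite nets of parameters, for the lanes and for finitely many $u$. ∎

**Lemma 5.5.** If $P=\prod_nP_n$ with each $P_n\subseteq\{\pm1\}$ non-empty, then $Y(P)$ is path-connected.

*Proof.* It suffices to join the lanes of any $s,s'\in P$. Let $u^n$ be the first $n$ digits of $s'$, and let $t^n$ be $s$ with its first $n$ digits removed. Then $u^nt^n\in P$. Put $a_n=\varphi_{u^n}(o(t^n))$.

We join $a_n$ to $a_{n+1}$ as follows. If $s_n\ne s'_n$, first cross the rung $R(u^n,t^{n+1})$, whose ends $u^nt^n$ and $u^{n+1}t^{n+1}$ lie in $P$. In either case we are now at $\varphi_{u^n}(o(s'_nt^{n+1}))$. From there, the arc $\varphi_{u^n}(\ell(s'_nt^{n+1}))$ of the lane $L(u^{n+1}t^{n+1})$ leads to $a_{n+1}$.

This $n$-th piece lies in $\varphi_{u^n}(\mathbb B)$, and these sets shrink to $e(s')$. The pieces therefore concatenate to a path in $Y(P)$ from $o(s)$ to $e(s')$. ∎

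**Theorem 5.6.** Suppose that $X$ contains three triangles with rational vertices, any two of which meet exactly in one common edge of all three. Then $\mathsf{PWCC}_X\equiv_W\mathsf{WKL}$.

*Proof.* By Theorem 2.5, it suffices to reduce $\mathsf{SEP}$ to $\mathsf{PWCC}_X$. We identify $\mathbb B$ with the three triangles by a rational piecewise affine homeomorphism.

Put $Y_{n,b}=Y(\{s:s_n=b\})$. By Lemma 5.4, we can enumerate the complement of $Y(\{\pm1\}^{\mathbb N})$ and, uniformly, the complements of the $Y_{n,b}$. Moreover $Y_{n,1}\cap Y_{n,-1}=\emptyset$.

Given an instance $(p_n)_n$ with solution set $P$, start from $Y(\{\pm1\}^{\mathbb N})$. Whenever $w(p_n)$ is seen to begin with $b$, intersect with $Y_{n,b}$. This names $Y(P)$, which is non-empty, and is path-connected by Lemma 5.5.

Given a point $x\in Y(P)$, compute the $n$-th output digit by searching for $b$ with $x\notin Y_{n,-b}$. The search succeeds because the two sets are disjoint. If $w(p_n)$ begins with $b'$, then $x\in Y_{n,b'}$, so the search returns $b'$. ∎

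## 6 The Strength of Path-Connected Choice

We now instantiate the two preceding sections, first on polyhedra and then on the square.

### 6.1 Polyhedra

By a *polyhedron* we mean the union of a non-empty finite simplicial complex in a cube, with rational vertices.

**Definition 6.1.** A polyhedron $X$ is *branched* if its complex has a simplex of dimension at least three, or an edge lying in at least three triangles. Its *capacity* $\operatorname{cap}X$ is $\infty$ if it is branched, and $\dim X$ otherwise.

**Theorem 6.2.** For polyhedra $X_1,\dots,X_k$,
$$\mathsf{IVT}^N\le_W\prod_i\mathsf{PWCC}_{X_i}\iff N\le\sum_i\operatorname{cap}X_i.$$
The same holds with $\le_c$ in place of $\le_W$.

*Proof.* A branched polyhedron satisfies the hypothesis of Theorem 5.6. In a tetrahedron $abcd$, use the triangles $abc$, $abd$ and $abm$, where $m$ is the midpoint of $cd$. So if some $X_i$ is branched, then $\mathsf{IVT}^N\le_W\mathsf{WKL}\le_W\mathsf{PWCC}_{X_i}$ for every $N$.

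Suppose that no $X_i$ is branched. Every point other than a vertex then has a neighbourhood homeomorphic to an interval, a half-disc or a disc. By Corollary 4.6, $X_i$ has a grading of height $\dim X_i$. Theorem 4.7 gives the forward implication, even for $\le_c$.

Conversely, $X_i$ contains a rational affine copy of $\mathbb I^{\dim X_i}$. Products of intervals are path-connected, so $\mathsf{IVT}^{\dim X_i}\le_W\mathsf{PWCC}_{X_i}$. ∎

**Corollary 6.3.** For a polyhedron $X$, the following are equivalent:

1. $X$ is branched;
2. $\mathsf{PWCC}_X\equiv_W\mathsf{WKL}$;
3. $\mathsf{IVT}^3\le_c\mathsf{PWCC}_X$;
4. $\mathsf{WKL}\le_c\mathsf{PWCC}_X^*$.

*Proof.* Theorem 5.6 gives (1)⇒(2), and (2) implies both (3) and (4). Theorem 6.2 gives (3)⇒(1).

Assume (4), so that $\mathsf{SEP}\le_c\mathsf{PWCC}_X^*$. The number of calls made is a continuous function on $(\mathbf 3^{\mathbb N})^{\mathbb N}$. By Lemma 3.1 it is bounded by some $k$. Padding with trivial calls gives $\mathsf{WKL}\le_c\mathsf{PWCC}_X^k$. Hence $\mathsf{IVT}^{2k+1}\le_c\mathsf{PWCC}_X^k$, and $X$ is branched by Theorem 6.2. ∎

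### 6.2 The plane

**Corollary 6.4.** We have $\mathsf{IVT}^N\le_W\mathsf{PWCC}_2^k$ if and only if $N\le2k$. Consequently
$$\mathsf{PWCC}_2<_W\mathsf{PWCC}_2^2<_W\mathsf{PWCC}_2^3<_W\dots<_W\mathsf{PWCC}_2^*<_W\mathsf{WKL}.$$

*Proof.* The square has capacity two, so the first claim is Theorem 6.2. The problem $\mathsf{IVT}^{2k+1}$ separates the $k$-th power from the next. The last reduction holds by Theorem 2.5, and it is strict by Corollary 6.3. ∎

In particular, even choice for boxes in $\mathbb I^3$ does not reduce to $\mathsf{PWCC}_2$.

**Remark 6.5.** The restriction to parallel calls is essential, because two *successive* calls do solve $\mathsf C_1$. Given $P$, first choose $(x,y)$ in the grid of [7], so that $x\in P$ or $y\in P$. Then choose $z$ in an interval that starts as $\mathbb I$, shrinks to $\{1\}$ if $x\notin P$ is observed, and shrinks to $\{-1\}$ if $y\notin P$ is observed. We can verify one of $z<1$ and $z>-1$. We return $x$ in the first case and $y$ in the second.

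### 6.3 Global optimisation

Finally, we return to the problem of finding exact minimisers.

**Corollary 6.6.** Let $X$ be a polyhedron. Consider the problem of finding an exact minimiser of a given continuous $f\colon X\to\mathbb R$ whose set of global minimisers is path-connected. This problem is equivalent to WKL if $X$ is branched, and is strictly weaker otherwise.

*Proof.* By Corollary 6.3, it suffices to show that the problem is equivalent to $\mathsf{PWCC}_X$.

Searching finite nets computes $\min f$ to any precision [1, 15]. We can therefore enumerate the complement of the set of minimisers.

Conversely, let boxes $U_n$ name a non-empty closed $A\subseteq X$. Then $A$ is the set of minimisers on $X$ of
$$f(x)=\sum_n2^{-n}\min\big(1,\operatorname{dist}(x,\mathbb R^d\setminus U_n)\big).\qquad∎$$

## 7 Conclusion

### 7.1 Summary of contributions

We applied uniform continuity to the decoder of a reduction, and obtained gaps between the sets that the reduction produces (Section 3). Gradings turn these gaps into a bound on parallel instances of $\mathsf{IVT}$ (Section 4), while the three-page book admits no such bound (Section 5).

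Together, these results show that path-connected choice in the plane is strictly weaker than WKL. They also determine exactly the polyhedra on which it has full strength (Section 6).

### 7.2 Further work

Our classification covers polyhedra only. Theorem 4.7 applies to any graded compact space, but we do not know whether every computably compact space without a grading of finite height has full strength.

The reduction of Section 5 is explicit, and it is a natural candidate for formalisation in the framework of [1]. The separation uses the Baire category theorem and an uncountable pigeonhole argument. A constructive version would need finite substitutes for both.
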